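\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Com}{\mathbb{C}}
\newcommand{\Dom}{\mathsf{D}}
\newcommand{\Ran}{\mathsf{R}}
\newcommand{\Ker}{\mathsf{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hilbert}{\mathcal{H}}
\newcommand{\sigp}{\sigma_{\mathrm{p}}}
\newcommand{\sigr}{\sigma_{\mathrm{r}}}
\newcommand{\sigc}{\sigma_{\mathrm{c}}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}
\newtheorem{Assumption}{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of spectral stability\\
under a uniform Birman--Schwinger bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Hansmann and Krej\v{c}i\v{r}\'{\i}k showed that a factorised perturbation
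does not change the spectrum of a self-adjoint operator, and creates no new
point or residual spectrum, if the norm of the Birman--Schwinger operator is
uniformly less than one. We give a short proof of this theorem, under the
original hypotheses, by elementary algebra of bounded operators. The method
also answers a question raised by these authors: the continuous spectrum is
always preserved, but an eigenvalue may turn into residual spectrum.
\end{abstract}

\section{Introduction}

\subsection{Motivations}
Let a self-adjoint operator $H_0$ be perturbed by a product $V=B^*A$.
According to the principle of Birman~\cite{Birman} and
Schwinger~\cite{Schwinger}, spectral questions about $H_0+V$ can be turned
into questions about $A(H_0-z)^{-1}B^*$. Suppose that the norm of the latter
operator is uniformly less than one. Kato~\cite{Kato66} proved that the
perturbed operator is then similar to~$H_0$, provided that $A$ and~$B$ are
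closed and $H_0$-smooth. Hansmann and Krej\v{c}i\v{r}\'{\i}k~\cite{HK}
discovered that, for form-bounded factors, the spectrum remains stable
without these two conditions.

This note has two aims. The main one is to give a simpler proof of the
stability theorem of~\cite{HK}. We replace the perturbed operator by a
linear pencil of bounded operators with the same spectral properties, after
which each assertion takes a few lines. The second aim is to decide which of
the point, continuous and residual spectra are stable individually, a
question left open in~\cite{HK}.

\subsection{Assumptions and notations}
Let $\Hilbert$ and $\Hilbert'$ be complex separable Hilbert spaces. We write
$\Dom$, $\Ker$ and $\Ran$ for domains, kernels and ranges, and $\mathscr{B}$
for spaces of bounded operators. For a closed operator~$H$, a number
$\lambda$ lies in the resolvent set $\rho(H)$ if $H-\lambda$ maps $\Dom(H)$
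bijectively onto the whole space, and in the spectrum $\sigma(H)$ otherwise.
A point $\lambda\in\sigma(H)$ belongs to $\sigp(H)$ if $H-\lambda$ is not
injective, to $\sigr(H)$ if it is injective with non-dense range, and to
$\sigc(H)$ if it is injective with dense range.

We work in exactly the setting of \cite[Ass.~1]{HK}.

\begin{Assumption}\label{Ass}
Let $H_0$ be self-adjoint in~$\Hilbert$ and put $S:=(|H_0|+1)^{-1/2}$. The
linear operators $A$ and~$B$ from $\Hilbert$ to~$\Hilbert'$ are defined at
least on $\Ran(S)=\Dom(|H_0|^{1/2})$, and
\[
  a:=AS\in\mathscr{B}(\Hilbert,\Hilbert'),\qquad
  b:=BS\in\mathscr{B}(\Hilbert,\Hilbert').
\]
Furthermore, the \emph{Birman--Schwinger operator}
\[
  K_z:=a\,\big[(|H_0|+1)(H_0-z)^{-1}\big]\,b^*\in\mathscr{B}(\Hilbert'),
  \qquad z\in\rho(H_0),
\]
satisfies $-1\notin\sigma(K_{\lambda_0})$ for at least one
$\lambda_0\in\rho(H_0)$.
\end{Assumption}

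Neither the semiboundedness of~$H_0$ nor the closability of $A$ or~$B$ is
required. As in \cite[Sec.~2]{HK}, the perturbed operator is the
\emph{pseudo-Friedrichs extension} of $H_0+B^*A$, namely the product
\begin{equation}\label{HV}
  H_V:=S^{-1}\big(H_0S^2+b^*a\big)S^{-1}
\end{equation}
on its natural domain. Its closedness is part of
Proposition~\ref{Prop.type} below.

\subsection{The main results}
We use two conditions on the Birman--Schwinger operator:
\begin{align}
  &\sup_{z\in\rho(H_0)}\|K_z\|<\infty, \label{bounded}\\
  c:={}&\sup_{z\in\rho(H_0)}\|K_z\|<1. \label{small}
\end{align}
The second of the following theorems is the main result of~\cite{HK}, and
the first supplies one of its inclusions under the weaker condition.

\begin{Theorem}[{\cite[Thm.~2]{HK}}]\label{Thm.bounded}
Under Assumption~\ref{Ass} and condition~\eqref{bounded}, every point of
$\sigma(H_0)$ belongs to $\sigma(H_V)$.
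\end{Theorem}

\begin{Theorem}[{\cite[Thm.~3]{HK}}]\label{Thm.main}
Under Assumption~\ref{Ass} and condition~\eqref{small}, one has
\begin{enumerate}
\item[\emph{(i)}] $\sigma(H_V)=\sigma(H_0)$;
\item[\emph{(ii)}] $\sigp(H_V)\cup\sigr(H_V)\subset\sigp(H_0)$ and
  $\sigc(H_0)\subset\sigc(H_V)$.
\end{enumerate}
Thus $\sigma(H_V)=\sigc(H_V)=\sigc(H_0)$ whenever the spectrum of~$H_0$ is
purely continuous.
\end{Theorem}

After stating this theorem, the authors of~\cite{HK} ask whether its
hypotheses force $H_V$ and~$H_0$ to have the same point, continuous and
residual spectra. The answer is as follows.

\begin{Theorem}\label{Thm.fine}
Under Assumption~\ref{Ass} and condition~\eqref{small}, one has
\[
  \sigp(H_V)\cup\sigr(H_V)=\sigp(H_0)
  \qquad\text{and}\qquad
  \sigc(H_V)=\sigc(H_0).
\]
However, it can happen that $\sigp(H_V)\neq\sigp(H_0)$ and
$\sigr(H_V)\neq\emptyset$, even if $H_0$ is bounded, $V$~has rank one and
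$c=0$.
\end{Theorem}

\subsection{Earlier results and methods}
The proof of Theorem~\ref{Thm.main} in~\cite{HK} starts from form
representations of $H_V$ and~$H_V^*$. It then develops separate
Birman--Schwinger principles for eigenvalues outside $\sigma(H_0)$, for
embedded eigenvalues, for the residual spectrum and for approximate
eigenvectors. Theorem~\ref{Thm.bounded} is obtained there by a further
argument in four steps, based on a Weyl sequence for~$H_0$. The proof below
needs no forms, no adjoint of~$H_V$, no approximate eigenvectors and no
essential spectrum. It quotes no result of~\cite{HK}, and apart from basic
facts on bounded operators it uses only the spectral theorem for~$H_0$.

The ingredients themselves have earlier sources.
\begin{itemize}
\item
The bounded pencil comes from the construction of the pseudo-Friedrichs
extension, see \cite[Sec.~VI.3.4]{Kato}, \cite{Veselic} and
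\cite[Sec.~2]{HK}.
\item
Lemma~\ref{Lem.Jacobson} is a well-known version of Jacobson's lemma,
see~\cite{Barnes}. Its invertibility part is used in~\cite{HK} to find a
point of $\rho(H_V)$. Comparisons of spectra like that of
Proposition~\ref{Prop.type} have been obtained in a Banach space setting,
by means of Schur complements, by Adler and Engel~\cite[Thm.~2.3]{AE}.
\item
Identity~\eqref{key} is Kato's resolvent formula~\cite{Kato66} with the two
operators exchanged. In \cite[Rem.~2.4(ii)]{GLMZ} this symmetry is recorded,
and it is used in that paper to compare essential spectra when $K_z$ is
compact.
\item
The limit in Proposition~\ref{Prop.embedded} is the idea of
\cite[Thm.~8]{HK}, which goes back to Fanelli, Krej\v{c}i\v{r}\'{\i}k and
Vega~\cite[Lem.~2]{FKV}. We only shorten its execution.
\end{itemize}
The simplification rests on two observations. First, Jacobson's lemma
transfers all parts of the spectrum to the pencil at once. Second,
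Theorem~\ref{Thm.bounded} can be read off from~\eqref{key}. We are not aware
of an earlier appearance of Theorem~\ref{Thm.fine}.

\subsection{Organisation of the paper}
Section~\ref{Sec.pseudo} reduces $H_V$ to the pencil, and
Section~\ref{Sec.point} treats the point and residual spectra together.
Theorems~\ref{Thm.bounded} and~\ref{Thm.main} are proved in
Section~\ref{Sec.proofs}. Section~\ref{Sec.app}, on which the preceding
sections do not depend, contains the proof of Theorem~\ref{Thm.fine}.

\section{The pseudo-Friedrichs extension}\label{Sec.pseudo}
For $z\in\Com$ we introduce the bounded operators
\[
  T_0(z):=(H_0-z)S^2,\qquad T(z):=T_0(z)+b^*a .
\]
Since $T(z)=T(0)-zS^2$, definition~\eqref{HV} gives
\begin{equation}\label{factor}
  H_V-z=S^{-1}\,T(z)\,S^{-1},
\end{equation}
with equality of domains. If $z\in\rho(H_0)$, then $T_0(z)$ has the bounded
inverse $(|H_0|+1)(H_0-z)^{-1}$, so that
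\[
  K_z=a\,T_0(z)^{-1}b^*,\qquad (H_0-z)^{-1}=S^2\,T_0(z)^{-1}.
\]

For two operators we write $L\sim M$ if each of the three properties
\emph{injective}, \emph{with dense range}, \emph{bijective} holds either for
both of them or for neither. Note that $L\sim LQ$ whenever $Q$ is a linear
bijection onto $\Dom(L)$.

\begin{Lemma}[Jacobson]\label{Lem.Jacobson}
If $X$ and $Y$ are bounded operators between two Hilbert spaces, acting in
opposite directions, then $I+XY\sim I+YX$.
\end{Lemma}
\begin{proof}
By symmetry, it is enough to pass each property from $I+XY$ to $I+YX$.
If $I+XY$ is injective and $u+YXu=0$, then $(I+XY)Xu=0$, so $Xu=0$ and
$u=0$. The same argument for the adjoints covers density of the range.
If $I+XY$ is bijective, then $I-Y(I+XY)^{-1}X$ is the inverse of $I+YX$.
\end{proof}

\begin{Proposition}\label{Prop.type}
Under Assumption~\ref{Ass}, the operator $H_V$ is closed and
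\begin{enumerate}
\item[\emph{(i)}] $T(z)\sim I+K_z$ for every $z\in\rho(H_0)$;
\item[\emph{(ii)}] $H_V-z\sim T(z)$ for every $z\in\Com$.
\end{enumerate}
\end{Proposition}
\begin{proof}
Part~(i) is Lemma~\ref{Lem.Jacobson} applied to
$T(z)T_0(z)^{-1}=I+b^*\big[aT_0(z)^{-1}\big]$. It shows that $T(\lambda_0)$
is invertible. By~\eqref{factor}, $H_V-\lambda_0$ then has the bounded
inverse $Q:=S\,T(\lambda_0)^{-1}S$, so $H_V$ is closed. With
$X:=(\lambda_0-z)S\,T(\lambda_0)^{-1}$ we have
\[
  (H_V-z)\,Q=I+XS,\qquad T(z)\,T(\lambda_0)^{-1}=I+SX,
\]
and (ii) follows from the lemma as well.
\end{proof}

\section{The point and residual spectra}\label{Sec.point}

\begin{Proposition}\label{Prop.embedded}
Let Assumption~\ref{Ass} and~\eqref{small} hold. If
$\lambda\in\Real\setminus\sigp(H_0)$, then $T(\lambda)$ is injective and has
dense range.
\end{Proposition}
\begin{proof}
Let $z=\lambda+i\eps$ and $\eps\to0^+$. The functions $(t-\lambda)/(t-z)$ of
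$t\in\Real$ are bounded by~$1$ and tend to~$1$ for $t\neq\lambda$. As
$\lambda$ is not an eigenvalue of~$H_0$, the spectral theorem shows that
$T_0(z)^{-1}T_0(\lambda)=(H_0-\lambda)(H_0-z)^{-1}\to I$ strongly.

If $T(\lambda)u=0$, then $b^*au=-T_0(\lambda)u$, and therefore
\[
  K_z\,au=-a\,T_0(z)^{-1}T_0(\lambda)u\;\longrightarrow\;-au .
\]
Hence $\|au\|\le c\,\|au\|$, so $au=0$. This leaves $(H_0-\lambda)S^2u=0$,
whence $u=0$.

Exchanging $a$ and~$b$ turns $T(\lambda)$ into $T(\lambda)^*$ and $K_z$ into
$(K_{\bar z})^*$, whose norm is again at most~$c$. Thus $T(\lambda)^*$ is
injective too.
\end{proof}

\section{The remaining proofs}\label{Sec.proofs}

\subsection*{Proof of Theorem~\ref{Thm.bounded}}
For $z\in\rho(H_0)$, multiplying out $(T_0+b^*a)\,T_0^{-1}\,(T_0+b^*a)$
yields
\begin{equation}\label{key}
  T(z)\,T_0(z)^{-1}\,T(z)=T(z)+b^*(I+K_z)\,a .
\end{equation}
Let $\lambda\in\Real\cap\rho(H_V)$. By Proposition~\ref{Prop.type}(ii),
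$T(\lambda)$ is invertible, so $T(z)^{-1}$ exists and is uniformly bounded
for $z$ near~$\lambda$. In view of \eqref{key} and~\eqref{bounded},
$T_0(z)^{-1}$ remains bounded as $z=\lambda+i\eps\to\lambda$, and so does
$(H_0-z)^{-1}=S^2T_0(z)^{-1}$. For $\lambda\in\sigma(H_0)$ this resolvent
would have norm $1/|\eps|$. Hence $\lambda\in\rho(H_0)$. Since
$\sigma(H_0)\subset\Real$, the theorem follows.
\qed

\subsection*{Proof of Theorem~\ref{Thm.main}}
If $z\in\rho(H_0)$, then $I+K_z$ is invertible because $\|K_z\|<1$, so
$z\in\rho(H_V)$ by Proposition~\ref{Prop.type}. Together with
Theorem~\ref{Thm.bounded}, this proves~(i). In particular, $\sigma(H_V)$ is
real, and Propositions~\ref{Prop.embedded} and~\ref{Prop.type}(ii) give
\[
  \sigc(H_0)=\sigma(H_V)\setminus\sigp(H_0)\subset\sigc(H_V).
\]
Taking complements in $\sigma(H_V)$ gives the other inclusion in~(ii). The
last assertion is the case $\sigp(H_0)=\emptyset$.
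\qed

\section{An application to the eigenvalues of $H_0$}\label{Sec.app}
We prove Theorem~\ref{Thm.fine} in two parts.

\subsection{The two equalities}
By Theorem~\ref{Thm.main}, both equalities follow once we show that no
$\lambda\in\sigp(H_0)$ belongs to $\sigc(H_V)$. Let $P\neq0$ be the
orthogonal projection onto $\Ker(H_0-\lambda)$, and let $z=\lambda+i\eps$
with $\eps\to0^+$. The functions $-i\eps(|t|+1)/(t-z)$ are bounded by
$\eps+|\lambda|+1$. They equal $|\lambda|+1$ at $t=\lambda$ and tend to zero
elsewhere. Hence $-i\eps\,T_0(z)^{-1}\to(|\lambda|+1)P$ strongly, and so
\[
  -i\eps\,K_z\;\longrightarrow\;(|\lambda|+1)\,aPb^*
  \qquad\text{strongly.}
\]
Since $\|K_z\|$ is bounded, $aPb^*=0$. Using $T_0(\lambda)P=PT_0(\lambda)=0$,
we obtain
\[
  T(\lambda)\,P\,T(\lambda)=b^*(aPb^*)\,a=0 .
\]
As $P\neq0$, the operator $T(\lambda)$ cannot both be injective and have
dense range. By Proposition~\ref{Prop.type}(ii),
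$\lambda\in\sigp(H_V)\cup\sigr(H_V)$.
\qed

\begin{Remark}
This argument and the proof of Theorem~\ref{Thm.bounded} use the bound
on~$K_z$ only through the condition
$\liminf_{\eps\to0^+}\eps\,\|K_{\lambda+i\eps}\|=0$. Under
Assumption~\ref{Ass}, this condition at a single real point~$\lambda$
therefore suffices for the implications
$\lambda\in\sigma(H_0)\Rightarrow\lambda\in\sigma(H_V)$ and
$\lambda\in\sigp(H_0)\Rightarrow\lambda\in\sigp(H_V)\cup\sigr(H_V)$.
\end{Remark}

\subsection{An eigenvalue that becomes residual spectrum}
On $\Hilbert:=\Com\oplus L^2(0,1)$, with $\Hilbert':=\Com$, consider the
bounded operators
\[
  H_0(\alpha,f):=(0,\,xf),\qquad
  A(\alpha,f):=\alpha,\qquad
  B(\alpha,f):=\int_0^1 f(x)\,\mathrm{d}x .
\]
Then $\sigp(H_0)=\{0\}$. The range of~$B^*$ lies in $\{0\}\oplus L^2(0,1)$.
This subspace is invariant under $(H_0-z)^{-1}$ and is annihilated by~$A$,
so $K_z=A(H_0-z)^{-1}B^*=0$ for all $z\in\rho(H_0)$. Thus
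Assumption~\ref{Ass} and~\eqref{small} hold with $c=0$. The operator
$H_V=H_0+B^*A$ acts as
\[
  H_V(\alpha,f)=(0,\,xf+\alpha).
\]
Its range is not dense. It is injective, because $-\alpha/x$ belongs to
$L^2(0,1)$ only for $\alpha=0$. Therefore $0\in\sigr(H_V)$ and
$0\in\sigp(H_0)\setminus\sigp(H_V)$, which completes the proof of
Theorem~\ref{Thm.fine}.
\qed

\end{document}
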